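\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{main}{Theorem}
\newtheorem{co}{Corollary}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mbar}[1]{\overline{M}_{#1}}
\newcommand{\m}[1]{M_{#1}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tint}{{\textstyle\int}}

\title[Cusp form motives in characteristic $2$]{On the coniveau of the cusp form motives in characteristic~$2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in characteristic $2$ the Chow motive of cusp forms of weight $k$ for ${\rm SL}(2,\Z)$ is divisible by the third power of the Lefschetz motive, and by the fourth power if $k\equiv2\pmod4$. These exponents are optimal whenever $k\not\equiv6\pmod8$. As a consequence, for every $n$, the rational Chow groups of $\mbar{1,n}$ in characteristic $2$ are tautological in dimension at most $2$ and in codimension at most $4$. The generalized Tate conjecture for $\mbar{1,n}$ follows in coniveau at most $3$ for every $n$, and in full for $n\le20$.
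\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the reduction modulo $2$ of the Chow motives $S[k]$ attached to the cusp forms of weight $k$ and level $1$. Following Consani and Faber \cite{CF}, we take $S[n+1]$ to be the summand of the motive $h(\mbar{1,n})$ on which the symmetric group $\Sigma_n$ acts by the sign character. Since the stack $\mbar{1,n}$ is smooth and proper over $\Z$, this definition can be used in every characteristic.

Let $L$ be the Lefschetz motive. Call a Chow motive \emph{divisible by $L^c$} if it is a direct summand of $L^c\otimes h(Y)$, with $Y$ smooth and projective. In characteristic $0$, the holomorphic forms coming from cusp forms prevent $S[k]$ from being divisible by $L$. We prove that the situation over $\F=\overline{\F}_2$ is different.

\begin{main}
Let $k\ge12$ be even. Put $c(k)=3$ if $k\equiv0\pmod4$ and $c(k)=4$ if $k\equiv2\pmod4$. The following statements hold over $\F$.
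\begin{enumerate}
\item The motive $S[k]$ is divisible by $L^{c(k)}$.
\item If $k\not\equiv6\pmod8$, then $S[k]$ is not divisible by $L^{c(k)+1}$.
\item For every $n\ge1$, the motive $h(\mbar{1,n})$ is a direct sum of powers of $L$ and of a motive divisible by $L^3$.
\end{enumerate}
\end{main}

Chow groups are taken with rational coefficients, and cohomology is $\ell$-adic cohomology over an algebraic closure.

\begin{co}\label{chow}
Let $K$ be any field of characteristic $2$ and let $n\ge1$. If $j\le4$ or $j\ge n-2$, then $\CH^j(\mbar{1,n}\otimes K)$ is spanned by tautological classes, and the cycle class map identifies $\CH^j\otimes\Q_\ell$ with $H^{2j}$. For $n\ge11$ and suitable $K$, the cycle class map is not injective in codimension $n-3$.
\end{co}

Recall Grothendieck's generalized Tate conjecture \cite{Gr} for $X$ smooth and proper over $\F_q$. In coniveau $c$, it concerns Frobenius-stable subspaces $V\subset H^i(X)$ on which all eigenvalues of Frobenius are $q^c$ times algebraic integers. It asserts that such a $V$ vanishes on the complement of a closed subset of codimension at least $c$.

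\begin{co}\label{gtc}
Over any finite field of characteristic $2$, the generalized Tate conjecture for $\mbar{1,n}$ holds in coniveau $c\le3$ for all $n$, and in every coniveau for $n\le20$.
\end{co}

The numerical counterpart of the theorem has been known for a long time. Hatada \cite{Hat} showed that the eigenvalues of $T_2$ on cusp forms of level $1$ are divisible by $8$. Emerton \cite{Em} determined the smallest $2$-adic slope in every weight: it is $3$ for $k\equiv0\pmod4$, it is $4$ for $k\equiv2\pmod8$, and it is $5$ or $6$ in the remaining case. The generalized Tate conjecture asks for algebraic cycles that account for these congruences. Payne \cite{Pa} verifies the conjecture for $\mbar{g,n}$ in a range of degrees at ordinary primes. He poses the non-ordinary case as a problem, with $H^{11}(\mbar{1,11})$ in characteristic $2$ as an example. The same survey discusses the conjecture that the cycle class map of $\mbar{g,n}$ is an isomorphism in codimension at most $5$. In the opposite direction, Sawin \cite{Sa} has shown that $\mbar{1,n}$ is not uniruled in characteristic $p$ for $n\ge p\ge11$.

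Our starting point is that ordinary elliptic curves in characteristic $2$ are described by Kloosterman sums. This was used by Lachaud and Wolfmann \cite{LW}, and related to Hecke operators by Schoof and van der Vlugt \cite{SV}; see also \cite{Hae}. It is classical that a moment of Kloosterman sums can be turned into a point count by rescaling the variables; compare \cite{FSY} for the resulting motives in characteristic $0$. This method produces two factors of $L$. We obtain the third from a motivic form of Carlitz's identity \cite{Ca} between Kloosterman sums of ranks $2$ and $3$. The fourth comes from a similar identity for the symmetric square of the sum of rank $3$.

The results are incomplete in two respects. For $k\equiv6\pmod8$ one expects divisibility by $L^5$ or $L^6$, and we obtain only $L^4$. Also, we treat only genus $1$, and prove nothing about the motives of Siegel modular forms that motivated \cite{CF}.

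Section~2 contains a general divisibility result for moments of exponential sums. The two identities are proved in section~3 and applied there to the locus of ordinary curves. The remaining strata of $\mbar{1,n}$ are handled in section~4. We prove the theorem in section~5 and the corollaries in section~6.

\section{Motives of exponential sums}

All schemes are quasi-projective over $\F$. For a scheme $B$, let $\DM(B)$ be the triangulated category of constructible motives over $B$ with rational coefficients \cite{CD}. For $\pi:X\to B$ we put
$$[X]=\pi_!\one\in\DM(B),\qquad L=[\A^1_B].$$
We use the following properties from \cite{CD}.
\begin{itemize}
\item If $Z\subset X$ is closed, there is a triangle $[X\setminus Z]\to[X]\to[Z]$.
\item One has $[X\times_BX']=[X]\otimes[X']$, and $[X]$ commutes with base change.
\item If a finite group $\Gamma$ acts on $X$ over $B$, then $[X/\Gamma]=[X]^\Gamma$.
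\item A finite universal homeomorphism $X\to X'$ induces $[X']\cong[X]$.
\item Chow motives form a full subcategory of $\DM(\F)$, with $h(Y)=[Y]$. For Chow motives $M$ and $M'$ one has $\Hom(M,M'[i])=0$ when $i>0$.
\end{itemize}
The symbols $\Sym^m$ and $\wedge^m$ denote the summands of an $m$th tensor power on which $\Sigma_m$ acts trivially and by the sign character. For a motive whose cohomology has odd degree, $\wedge^m$ therefore realizes to a symmetric power.

A subcategory is \emph{thick} if it is closed under shifts, cones and direct summands. Let $\cT\subset\DM(\F)$ be the thick subcategory generated by the $L^j$ with $j\ge0$. It contains the motive of the complement of any hyperplane arrangement. Let $\cC_c$ be the thick subcategory generated by $\cT$ and all the objects $L^c\otimes[X]$. Then
$$\cT\otimes\cC_c\subset\cC_c\qquad\text{and}\qquad L\otimes\cC_c\subset\cC_{c+1}.$$

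Let $f$ be a regular function on a $B$-scheme $X$. The double cover $X_f$ of $X$ given by $z^2+z=f$ has the involution $z\mapsto z+1$. We write $[X,f]$ for the anti-invariant part of $[X_f]$. Then $[X,0]=[X]$, the triangles above extend to the objects $[X,f]$, and
$$[X,f]\otimes[X',f']=[X\times_BX',f+f'].$$
The last isomorphism is induced by $(z,z')\mapsto z+z'$. An involution $\iota$ of $X$ over $B$ that preserves $f$ will always be lifted to $X_f$ by fixing $z$. Its invariants in $[X,f]$ are then $[X/\iota,f]$. With this convention, the symmetry of $[X,f]^{\otimes2}$ is induced by the exchange of the factors of $X\times_BX$.

The cover $z^2+z=t$ of the affine line is again an affine line, so $[\A^1,t]=0$. If $g$ and $\sigma$ are functions on a scheme $Z$, it follows that
\begin{equation}\label{orth}
[\A^1\times Z,\;g+t\sigma]\cong L\otimes[\{\sigma=0\},g].
\end{equation}
Indeed, on the open set $\sigma\ne0$ one can use $t\sigma$ as a coordinate, so this set contributes nothing.

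Write $G=\mathbb{G}_m$, and let $\tint:\DM(G)\to\DM(\F)$ be the direct image with compact support. An object of $\DM(G)$ is called \emph{constant Tate} if it is pulled back from $\cT$. Let $*$ be multiplicative convolution with compact support. If $b:X\to G$ and $b':X'\to G$ are the structure maps, then
$$[X,f]*[X',f']=[X\times X',f+f'],$$
where $X\times X'$ maps to $G$ by $bb'$. For any $A$, the object $A*\one$ is constant with value $\tint A$. Put
$$\Psi=[G,t]\in\DM(G),\qquad K_c=\Psi*\dots*\Psi\quad(c\text{ factors}).$$
The fiber of $K_c$ at $a$ is the motive of the Kloosterman sum with phase $s_1+\dots+s_c$ on the torus $s_1\cdots s_c=a$. Note that $\tint\Psi=\one[-1]$.

Let $\cD_c\subset\DM(G)$ be the thick subcategory generated by the objects $K_c*[X,f]$ for which $\tint[X,f]\in\cT$. It contains all constant Tate objects, because $K_c*[G\times\A^j]=L^j[-c]$.

\begin{pr}\label{scaling}
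If $N_1,\dots,N_r\in\cD_c$, then $\tint N_1\otimes\dots\otimes N_r\in\cC_c$.
\end{pr}

\begin{proof}
We may assume that $r\ge1$ and that $N_i=K_c*[X_i,f_i]$ with $\tint[X_i,f_i]\in\cT$. Let $b_i:X_i\to G$ be the structure maps. Let $Y_0$ be the scheme of tuples
$$x_i\in X_i,\qquad s_{il}\in G\qquad(1\le i\le r,\ 1\le l\le c)$$
satisfying
\begin{equation}\label{same}
b_i(x_i)\,s_{i1}\cdots s_{ic}=b_1(x_1)\,s_{11}\cdots s_{1c}\qquad(2\le i\le r).
\end{equation}
Put $\sigma_l=\sum_is_{il}$ and $g_l=\sum_if_i+\sigma_{l+1}+\dots+\sigma_c$. Let $Y_l\subset Y_0$ be given by
$$s_{11}=\dots=s_{1l}=1,\qquad\sigma_1=\dots=\sigma_l=0,$$
and put $B_l=[Y_l,g_l]\in\DM(\F)$. The motive in the statement is $B_0$.

Fix $l$ with $1\le l\le c$. The group $G$ acts on $Y_{l-1}$ by multiplying $s_{1l},\dots,s_{rl}$ by a common factor $t$. This gives $Y_{l-1}=G\times Z$, where $Z$ is the locus $s_{1l}=1$. In these coordinates $g_{l-1}=g_l+t\sigma_l$, with $g_l$ and $\sigma_l$ regarded as functions on $Z$. Adding the divisor $t=0$ and using \eqref{orth}, we find a triangle
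$$B_{l-1}\to L\otimes B_l\to[Z,g_l].$$

On $Z$, the equations \eqref{same} can be solved uniquely for $s_{2l},\dots,s_{rl}$. These variables occur neither in $g_l$ nor in the other equations. Therefore
$$Z\cong\prod_iX_i\times H^{l-1}\times(G^r)^{c-l},\qquad H=\Big\{s\in G^r:\ s_1=1,\ \sum_is_i=0\Big\},$$
and
$$[Z,g_l]\cong\bigotimes_i\tint[X_i,f_i]\ \otimes\ [H]^{\otimes(l-1)}\ \otimes\ (\tint\Psi)^{\otimes r(c-l)}.$$
This object lies in $\cT$. Thus $B_0$ is isomorphic to $L^c\otimes B_c$ modulo $\cT$. Since $B_c$ is a summand of the motive of a scheme, the proposition follows.
\end{proof}

\section{The contribution of the ordinary curves}

Let $U_m$ be the coarse moduli space of the $m$-fold fiber power of the universal elliptic curve. In this section we treat its open subset $U_m^{\rm ord}$, over which the elliptic curve is ordinary.

Consider the elliptic curve over $G$ given by
$$E:\quad y^2+xy=x^3+ax.$$
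Its $j$-invariant is $a^{-2}$. The ordinary curves in characteristic $2$ are those with $j\ne0$, and their automorphism group is $\{\pm1\}$. Hence the map $E^m/\{\pm1\}\to U^{\rm ord}_m$, with the fiber power taken over $G$, is a finite universal homeomorphism.

Away from the two sections of $E$ lying over $x=0$ and $x=\infty$, the substitution $y=xz$ turns the equation into $z^2+z=x+a/x$. The automorphism $-1$ acts by $z\mapsto z+1$ and fixes the two sections. So the anti-invariant part of $[E]$ is $K_2$, while the invariant part is $[\mathbb{P}^1_G]=\one\oplus L$. We conclude that
\begin{equation}\label{ord}
[U_m^{\rm ord}]=\tint\big((\one\oplus L\oplus K_2)^{\otimes m}\big)^+,
\end{equation}
compatibly with the action of $\Sigma_m$. Here the superscript $+$ selects the terms with an even number of factors $K_2$.

Let $P=\A^1\setminus\{0,1\}$, mapped to $G$ by $z\mapsto z^2+z$. By the definition of $\Psi$,
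\begin{equation}\label{P}
[P]=\one\oplus\Psi.
\end{equation}
The summands are the invariant and anti-invariant parts for $z\mapsto z+1$. The following lemma is Carlitz's identity.

\begin{lm}\label{square}
One has $\wedge^2K_2\cong K_3$, and $\Sym^2K_2$ is an extension of constant Tate objects. In particular, $K_2^{\otimes2}\in\cD_3$.
\end{lm}

\begin{proof}
We have $K_2^{\otimes2}=[X,s_1+s_2]$, where
$$X=\{(u,u')\in G^2\times G^2:\ u_1u_2=u_1'u_2'\},\qquad s_i=u_i+u_i',$$
and the map to $G$ is $a=u_1u_2$. If one of the $s_i$ vanishes, then $u=u'$. On this locus the phase is zero and the exchange of $u$ and $u'$ is the identity. Its contribution is thus constant Tate and invariant.

The complement is parametrized by $s_1,s_2\in G$ and $z\in P$ through
$$u_1=s_1z,\qquad u_1'=s_1(z+1),\qquad u_2=s_2(z+1),\qquad u_2'=s_2z.$$
Then $a=s_1s_2(z^2+z)$, and the exchange is $z\mapsto z+1$. So this locus contributes $K_2*[P]$. By \eqref{P}, the invariant part is $K_2*\one$, which is constant Tate, and the anti-invariant part is $K_2*\Psi=K_3$.
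\end{proof}

\begin{lm}\label{fourth}
The object $\Sym^2K_3$ lies in $\cD_4$.
\end{lm}

\begin{proof}
Now $K_3^{\otimes2}=[X,s_1+s_2+s_3]$, where
$$X=\{(u,u')\in G^3\times G^3:\ u_1u_2u_3=u_1'u_2'u_3'\},\qquad s_i=u_i+u_i'.$$
We stratify $X$ by the vanishing of the $s_i$. The exchange preserves each stratum.

If two of the $s_i$ vanish, then $u=u'$, and the contribution is constant Tate. Suppose that exactly one vanishes, say $s_3$. Then $u_1u_2=u_1'u_2'$, and we can use the coordinates $(s_1,s_2,z)$ of the previous proof. The remaining variable $u_3=u_3'$ can be replaced by $a$. So the stratum is $G\times G^2\times P$, with the first projection as structure map and with phase $s_1+s_2$. Its contribution is again constant Tate.

On the open stratum, write $u_i=s_iz_i$ and $u_i'=s_i(z_i+1)$. Its contribution is $K_3*[Z]$, where
$$Z=\{(z_1,z_2,z_3):\ z_1z_2z_3=(z_1+1)(z_2+1)(z_3+1)\ne0\}$$
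maps to $G$ by $b=z_1z_2z_3$. The exchange fixes the $s_i$ and acts on $Z$ by the involution $\iota:z_i\mapsto z_i+1$. It remains to prove that $K_3*[Z/\iota]\in\cD_4$.

Put $z=1+z_1+z_2+z_3$ and $w_i=z_i+z$. This identifies $\A^3$ with the product of the $z$-line and the plane $w_1+w_2+w_3=1$. The involution $\iota$ fixes the $w_i$ and sends $z$ to $z+1$. Write
$$Q(t)=(t+w_1)(t+w_2)(t+w_3)=t^3+t^2+e_2t+e_3.$$
Then $Z$ is given by $Q(z)=Q(z+1)\neq0$. In characteristic $2$,
$$Q(z)+Q(z+1)=z^2+z+e_2\qquad\text{and}\qquad Q(z)=z(z^2+z+e_2)+e_3.$$
Therefore $Z$ is given by $z^2+z=e_2$ and $e_3\ne0$, and $b=e_3$ on $Z$. We obtain
$$Z/\iota=W:=\{w\in G^3:\ w_1+w_2+w_3=1\},\qquad b=w_1w_2w_3.$$

On the closed subset $w_1=1$ of $W$ we have $w_2=w_3$ and $b=w_2^2$. This subset maps to $G$ by a universal homeomorphism, so its motive is $\one$. On the complement, write
$$w_1=x,\qquad w_2=(1+x)y,\qquad w_3=(1+x)(y+1)\qquad(x,y\ne0,1).$$
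Then $b=x(1+x)^2\,(y^2+y)$. Let $A\in\DM(G)$ be the motive of $\A^1\setminus\{0,1\}$ with structure map $x\mapsto x(1+x)^2$. By \eqref{P}, the complement has motive $(A*\one)\oplus(A*\Psi)$. Since $\tint A\in\cT$, we see that $K_3*[W]$ is built from constant Tate objects and from $K_4*A$. All of these lie in $\cD_4$.
\end{proof}

By Lemma~\ref{square} and Proposition~\ref{scaling}, we have $\tint K_2^{\otimes2r}\in\cC_3$ for all $r\ge0$. So \eqref{ord} lies in $\cC_3$.

Now let $m>0$ be divisible by $4$. Since $\wedge^2\one=\wedge^2L=0$, the $\Sigma_m$-alternating part of \eqref{ord} is
$$\tint\wedge^mK_2\ \oplus\ L\otimes\tint\wedge^{m-2}K_2.$$
The second summand lies in $L\otimes\cC_3\subset\cC_4$. For the first, note that the permutation $(13)(24)$ is even. Hence $\wedge^4K_2$ is a summand of $\Sym^2(\wedge^2K_2)=\Sym^2K_3$, and $\wedge^mK_2$ is a summand of $(\Sym^2K_3)^{\otimes m/4}$. Lemma~\ref{fourth} and Proposition~\ref{scaling} give $\tint\wedge^mK_2\in\cC_4$. This establishes the main result of the section.

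\begin{tm}\label{ordinary}
For all $m\ge0$, the motive $[U_m^{\rm ord}]$ lies in $\cC_3$. If $m>0$ is divisible by $4$, its $\Sigma_m$-alternating part lies in $\cC_4$.
\end{tm}

\section{The contribution of the supersingular curve and the boundary}

From now on, moduli stacks are replaced by their coarse spaces. The coarse space of a locally closed substack maps to its image by a finite universal homeomorphism, so this is compatible with the stratifications below.

\begin{lm}\label{ss}
The motive of $U_m\setminus U_m^{\rm ord}$ lies in $\cT$.
\end{lm}

\begin{proof}
Let $E_0$ be the unique supersingular elliptic curve over $\F$. The motive in question is $[E_0^m/{\rm Aut}(E_0)]$, a summand of $[E_0^m/\{\pm1\}]$. The latter is a sum of motives $L^j\otimes h^1(E_0)^{\otimes2r}$. As ${\rm End}(E_0)$ has rank $4$, the motive $h^1(E_0)^{\otimes2}$ has $L^{\oplus4}$ as a direct summand. The complement has no cohomology and is finite-dimensional in the sense of \cite{Ki}, so it is zero.
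\end{proof}

View a point of $U_{n-1}$ as an elliptic curve with $n$ points, the first of which is the origin. The coincidences among these points define a partition of $\{1,\dots,n\}$. The stratum of a partition with $m$ blocks is a copy of $\m{1,m}$, and the open stratum is $\m{1,n}$. By Theorem~\ref{ordinary} and Lemma~\ref{ss}, we have $[U_{n-1}]\in\cC_3$. Induction on $n$ now gives
\begin{equation}\label{open}
[\m{1,n}]\in\cC_3\qquad\text{for all }n\ge1.
\end{equation}

\begin{lm}\label{compare}
The motives $[\mbar{1,n}]$ and $[U_{n-1}]$ are $\Sigma_{n-1}$-equivariantly isomorphic in the quotient category $\DM(\F)/\cC_4$.
\end{lm}

\begin{proof}
Let $M^{\rm rt}\subset\mbar{1,n}$ be the open set of curves having a smooth component of genus $1$. The strata of its complement are finite quotients of products of spaces $\m{0,\nu}$. Hence the cone of $[M^{\rm rt}]\to[\mbar{1,n}]$ lies in $\cT$.

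Contracting the rational tails defines a proper equivariant map $\rho:M^{\rm rt}\to U_{n-1}$. Over the stratum $\m{1,m}$ of a partition, $\rho$ is the projection from
$$\m{1,m}\times\prod_I\mbar{0,|I|+1},$$
where $I$ runs through the blocks with at least two elements. The motive of the second factor is the sum of $\one$ and of positive powers of $L$. By proper base change, the cone of $\rho^*:[U_{n-1}]\to[M^{\rm rt}]$ is an iterated extension of objects $L^j\otimes[\m{1,m}]$ with $j\ge1$. These lie in $\cC_4$ by \eqref{open}.
\end{proof}

The $\Sigma_n$-alternating part of $[\mbar{1,n}]$ is a summand of its $\Sigma_{n-1}$-alternating part. Theorem~\ref{ordinary} and Lemmas~\ref{ss} and~\ref{compare} therefore yield the following statement.

\begin{tm}\label{closed}
For all $n\ge1$, the motive $[\mbar{1,n}]$ lies in $\cC_3$. If $n>1$ and $n\equiv1\pmod4$, its $\Sigma_n$-alternating part lies in $\cC_4$.
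\end{tm}

\section{The coniveau of the motive}

The coarse space $\mbar{1,n}$ is projective and has finite quotient singularities. So $[\mbar{1,n}]$ is a Chow motive, namely the motive $h(\mbar{1,n})$ of the stack; cf.~\cite{To}. The next lemma takes us from the categories $\cC_c$ back to Chow motives.

\begin{lm}\label{pure}
Let $R$ be a Chow motive that lies in $\cC_c$ and has no cohomology in even degree. Then $R$ is divisible by $L^c$.
\end{lm}

\begin{proof}
By \cite{dJ}, every integral scheme has a dense open subset $U$ such that $[U]$ is a summand of the motive of an open subset of a smooth projective variety of the same dimension. Induction on the dimension shows that $\cC_c$ is generated by the Chow motives $L^j$ and $L^c\otimes h(Y)$, with $Y$ smooth and projective.

Let $\mathcal{H}$ be the class of summands of finite sums of these generators. There are no nonzero maps $M\to M'[i]$ with $i>0$ between Chow motives. Hence $\mathcal{H}$ is the heart of a bounded weight structure on $\cC_c$ (\cite{Bo}, Theorem~4.3.2 and Proposition~5.2.2). This provides triangles
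$$R_{\le0}\to R\to R_{>0}\qquad\text{and}\qquad R_{<0}\to R_{\le0}\to R_0,$$
where $R_0\in\mathcal{H}$, and $R_{>0}$ and $R_{<0}$ are iterated extensions of objects of $\mathcal{H}[i]$ with $i>0$ and $i<0$, respectively. Since $R$ is a Chow motive, $\Hom(R,R_{>0})=0$ and $\Hom(R_{<0},R)=0$. The identity of $R$ thus factors through $R_{\le0}$, and then through $R_0$.

We may therefore write ${\rm id}_R=v\circ u+w$. Here $u:R\to T$ and $v:T\to R$, with $T$ a sum of powers of $L$, and $w$ factors through some $L^c\otimes h(Y)$, with $Y$ possibly disconnected. The endomorphism $u\circ v$ of $T$ is zero on cohomology, by the assumption on $R$. Hence $u\circ v=0$ and $(v\circ u)^2=0$. It follows that $w$ is invertible, so $R$ is a summand of $L^c\otimes h(Y)$.
\end{proof}

By the main theorem of \cite{CF} and smooth proper base change, the cohomology of $S[k]$ is concentrated in the odd degree $k-1$. Theorem~\ref{closed} with $n=k-1$ and Lemma~\ref{pure} now prove part~(1) of the theorem.

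For part~(3), we use Petersen's result \cite{Pe} that the even cohomology of $\mbar{1,n}$ is spanned by the classes of closed boundary strata. These classes are defined over $\Z$, so the same holds over $\F$. A basis of such classes and its Poincar\'e dual basis define a projector, and hence a decomposition
\begin{equation}\label{TR}
h(\mbar{1,n})=T\oplus R.
\end{equation}
Here $T$ is a sum of powers of $L$, and the cohomology of $R$ is $H^{\rm odd}(\mbar{1,n})$. By Theorem~\ref{closed} and Lemma~\ref{pure}, $R$ is divisible by $L^3$.

Part~(2) follows from Emerton's result, but a short direct argument is available.

\begin{lm}\label{trace}
For even $k\ge12$, the trace of $T_2$ on the cusp forms of weight $k$ is congruent to $5^{k-14}-1$ modulo $32$.
\end{lm}

\begin{proof}
Let $\alpha,\beta$ be the roots of $X^2-tX+2$, and put $p_k(t)=(\alpha^{k-1}-\beta^{k-1})/(\alpha-\beta)$. The Eichler--Selberg trace formula reads
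$${\rm Tr}\,T_2=-1-p_k(1)-\tfrac12\big(p_k(0)+p_k(2)\big).$$
Both $p_k(0)$ and $p_k(2)$ are equal to $\pm2^{(k-2)/2}$, so the last term is divisible by $32$. For $t=1$ the roots lie in $\Z_2$, with $\alpha\equiv-5\pmod{32}$ and $\beta$ even. Thus $p_k(1)\equiv\alpha^{k-1}/(\alpha-\beta)\pmod{32}$. There are no cusp forms of weight $14$, so $p_{14}(1)\equiv-1$. Hence $p_k(1)\equiv-5^{k-14}\pmod{32}$.
\end{proof}

For $k\not\equiv6\pmod8$, the lemma shows that ${\rm Tr}\,T_2$ has $2$-adic valuation exactly $c(k)$. This trace is also the trace of the Frobenius of $\F_2$ on the cohomology of $S[k]$. Suppose that $S[k]$ were a summand of $L^{c(k)+1}\otimes h(Y)$. The variety $Y$ and the correspondences would be defined over a finite field. For every Frobenius eigenvalue $\gamma$ of $S[k]$, some power of $\gamma/2^{c(k)+1}$ would then be an algebraic integer, and so would $\gamma/2^{c(k)+1}$ itself. Taking the sum over all $\gamma$ gives a contradiction. The proof of the theorem is complete.

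\section{Cycles on $\mbar{1,n}$}

We need one more known fact. The odd cohomology of $\mbar{1,n}$ is spanned by the classes obtained from the $S[k]$ with $k\le n+1$ by pulling back along forgetful maps and pushing forward from boundary strata (see \cite{Pe} and \cite{CLP}, \S2). These maps are defined over $\Z$. So for odd $i$ there is a surjection, induced by correspondences,
\begin{equation}\label{span}
\bigoplus H^{k-1}(S[k])(-j)\longrightarrow H^i(\mbar{1,n}),
\end{equation}
where the summands have $k\le n+1$, $j\ge0$ and $k-1+2j=i$. In particular, the motive $R$ of \eqref{TR} has no cohomology in degrees below $11$.

\begin{proof}[Proof of Corollary~\ref{chow}]
Rational Chow groups inject under field extensions, so we may assume that $K$ is algebraically closed. For the first assertion, it suffices to show that $\CH^j(R_K)=0$ in the stated range. Write $R=L^3\otimes M$, where $M$ is cut out of some $h(Y)$ by a projector $e$. Then
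$$\CH_i(R_K)=\CH_{i-3}(M_K)\qquad\text{and}\qquad\CH^j(R_K)=\CH^{j-3}(M_K).$$
These groups vanish for $i\le2$ and for $j\le2$, respectively. Moreover, $e$ is zero on $H^0(Y)$, $H^1(Y)$ and $H^2(Y)$. The first of these gives $\CH^0(M_K)=0$. The other two show that $e$ annihilates ${\rm Pic}^0(Y_K)\otimes\Q$ and ${\rm NS}(Y_K)\otimes\Q$. So $e$ is both nilpotent and idempotent on $\CH^1(Y_K)$, and $\CH^1(M_K)=0$. This settles $j=3$ and $j=4$.

For the last assertion, write $S[12]=L^3\otimes M'$, with $M'$ a summand of some $h(Y')$. If $\CH_0(M'_K)$ vanished for all $K$, then $M'$ would be divisible by $L$, by the argument of Bloch and Srinivas \cite{BS} (see \cite{BoS} for this form in positive characteristic). That would contradict part~(2) of the theorem. Hence $\CH_3(S[12]_K)\ne0$ for some $K$. The elements of this group are homologically trivial. Finally, for $n\ge11$ the forgetful map exhibits $h(\mbar{1,11})$, and thus $S[12]$, as a summand of $h(\mbar{1,n})$.
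\end{proof}

\begin{proof}[Proof of Corollary~\ref{gtc}]
A morphism $L^c\otimes h(Y)\to h(\mbar{1,n})$ is given by a cycle of dimension $n-c$ on $Y\times\mbar{1,n}$. Its image in cohomology is therefore supported in codimension $c$. By part~(3) of the theorem, all odd cohomology of $\mbar{1,n}$ is supported in codimension $3$. In even degree the conjecture holds in every coniveau, since the cohomology is algebraic. This proves the assertion for $c\le3$.

Let now $n\le20$, let $i$ be odd, and let $V\subset H^i(\mbar{1,n})$ be Frobenius-stable with all eigenvalues divisible by $q^c$. The weights occurring in \eqref{span} are $12$, $16$, $18$ and $20$. In each of these weights, the Frobenius of $\F_2$ has two eigenvalues on $S[k]$, and they are conjugate over $\Q$. By Lemma~\ref{trace}, neither is divisible by $2^{c(k)+1}$.

Let $H'\subset H^i(\mbar{1,n})$ be the image of the summands of \eqref{span} with $j+c(k)\ge c$. No Frobenius eigenvalue on $H^i(\mbar{1,n})/H'$ is divisible by $q^c$, so $V\subset H'$. By part~(1) of the theorem, $H'$ is supported in codimension $c$.
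\end{proof}

\end{document}
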